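\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\1}{\mathbf{1}}

\title{The critical noise for anchored expansion in invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pete and Tim\'ar found an invariant percolation on the 4-regular tree whose infinite clusters, after a small Bernoulli noise, have no anchored expansion. We determine exactly when this can happen, on every nonamenable transitive graph. If the noise keeps each open edge with probability $p$ and opens each closed edge with probability $q$, where $0<q\le p$, then such an example exists if and only if $q\le p_c<p$. Our examples are positively associated factors of iid. For $q<p_c$, their return probabilities decay only polynomially, and their anchored isoperimetric profile is at most logarithmic, which is the smallest order possible on unimodular graphs.
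\end{abstract}

\section{Introduction}

The subject of this paper is the following question, to which Pete and Tim\'ar \cite{PT} found a counterexample. We identify, for each nonamenable transitive graph, all the noise levels at which the answer is negative.

\begin{question}[Hermon and Hutchcroft {\cite[Question 5.5]{HH}}]\label{q.HH}
Take an ergodic invariant bond percolation on a nonamenable unimodular transitive graph, and flip the state of each edge independently with probability $\eps>0$.
\begin{enumerate}
\item[{\bf (A)}] Do the infinite clusters of the resulting process always have anchored expansion?
\item[{\bf (B)}] Does the size of a finite cluster always have an exponential tail?
\end{enumerate}
\end{question}

Throughout, $G=(V,E)$ is an infinite, connected, simple, vertex-transitive graph of finite degree $d$. It is {\it nonamenable}, meaning that $\inf|\partial K|/|K|>0$ over the finite nonempty $K\subset V$, where $\partial K$ is the edge boundary. We write $\P_r$ for Bernoulli$(r)$ bond percolation and $p_c\in(0,1)$ for its critical probability. Given $\gamma\subset E$, let $\partial_\gamma K:=\gamma\cap\partial K$, and let $\C_o$ be the cluster of the vertex $o$. Call $K$ {\it $\gamma$-connected} if it induces a connected subgraph of $(V,\gamma)$. If $\C_o$ is infinite, its {\it anchored isoperimetric profile} is
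$$
\Phi_o(n):=\min\big\{|\partial_\gamma K| : o\in K,\ K\textrm{ is $\gamma$-connected},\ n\le|K|<\infty\big\},
$$
and $\C_o$ has {\it anchored expansion} if $\inf_n\Phi_o(n)/n>0$.

We allow different noise on open and closed edges. Let $(U_e)_{e\in E}$ be iid uniform on $[0,1]$ and independent of the percolation $\omega$. For $0<q\le p\le 1$, put
$$
\omega_{p,q}:=\{e\in\omega: U_e\le p\}\cup\{e\notin\omega: U_e\le q\}.
$$
For $\eps\le 1/2$, the noise of Question~\ref{q.HH} is $(p,q)=(1-\eps,\eps)$; larger $\eps$ reduces to this by complementing $\omega$. The noise in \cite{PT} adds a Bernoulli$(\eps)$ set of edges and then removes a Bernoulli$(\delta)$ set, which is $(p,q)=(1-\delta,\eps(1-\delta))$.

Anchored expansion was introduced by Benjamini, Lyons and Schramm \cite{BLS}. Vir\'ag \cite{Virag} showed that on bounded degree graphs it forces the return probabilities $\pp_n(o,o)$ of simple random walk to be $O(\exp(-cn^{1/3}))$. For supercritical Bernoulli percolation, Hermon and Hutchcroft \cite{HH} proved both (A) and (B). These results were recently extended to all transitive graphs, with the appropriate isoperimetric function, in \cite{DERST,DLRSV}. In the negative direction, the example of \cite{PT} is built on the 4-regular tree from copies of a decorated canopy tree. It works for small enough $\eps$ and $\delta$, and produces anchored sets $K$ with boundary $O(\log^2|K|)$.

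Our main result gives examples on all nonamenable transitive graphs, unimodular or not. Recall that a {\it factor of iid} is an automorphism-equivariant measurable function of iid labels, and that such a process is invariant and ergodic. A percolation is {\it positively associated} if any two increasing events are nonnegatively correlated.

\begin{theorem}\label{t.main}
Let $G$ be a nonamenable transitive graph, and let $p_c<p_0\le1$. There is a positively associated factor of iid percolation $\omega$ on $G$ such that $\omega_{p,q}$ has the following properties whenever $0<q\le p_c$ and $p_0\le p\le 1$.
\begin{enumerate}
\item[{\rm (i)}] Almost surely there are infinite clusters, and $\Phi_o(n)/n\to0$ for every $o$ in an infinite cluster. Thus no infinite cluster has anchored expansion. Moreover, $\P(n\le|\C_o|<\infty)=e^{-o(n)}$.
\item[{\rm (ii)}] If $q<p_c$, then there is $C<\infty$ such that $\P(n\le|\C_o|<\infty)\ge n^{-C}$ for all large $n$, and almost surely, for every $o$ in an infinite cluster and all large $n$,
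$$
\Phi_o(n)\le C\log n\qquad\textrm{and}\qquad \pp_{2n}(o,o)\ge n^{-C}.
$$
\end{enumerate}
\end{theorem}

The condition $q\le p_c$ cannot be relaxed, even if we give up invariance and the independence of the noise. Say that a random $\gamma\subset E$ is {\it $q$-insertion tolerant} if, for every edge $e$, the conditional probability of $e\in\gamma$ given all the other edges is almost surely at least $q$. This holds for $\omega_{p,q}$, whatever $\omega$ is.

\begin{theorem}\label{t.above}
Let $G$ be a nonamenable transitive graph and $q>p_c$. There are $a,c>0$, depending only on $G$ and $q$, such that every $q$-insertion tolerant percolation $\gamma$ satisfies, for all $o\in V$ and $n\ge1$,
$$
\P\big(\textrm{some $\gamma$-connected $K\ni o$ has $|K|=n$ and $|\partial_\gamma K|\le an$}\big)\le e^{-cn}.
$$
In particular, $\P(|\C_o|=n)\le e^{-cn}$, and almost surely all infinite clusters have anchored expansion.
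\end{theorem}

\begin{corollary}\label{c.phase}
Let $G$ be a nonamenable transitive graph and $0<q\le p\le 1$. There is an ergodic invariant $\omega$ such that $\omega_{p,q}$ has an infinite cluster without anchored expansion if and only if $q\le p_c<p$. There is one such that $\P(n\le|\C_o|<\infty)$ does not decay exponentially if and only if $q\le p_c\le p$.
\end{corollary}

For instance, on the 4-regular tree and for $0<\eps\le1/2$, both parts of Question~\ref{q.HH} have a negative answer exactly when $\eps\le1/3$.

In the unimodular setting of the question, the logarithm in Theorem~\ref{t.main} is also optimal.

\begin{theorem}\label{t.log}
Let $G$ be a nonamenable unimodular transitive graph, and let $\gamma$ be an invariant percolation that is $q$-insertion tolerant for some $q>0$. Almost surely, every $o$ in an infinite cluster satisfies
\begin{equation}\label{e.log}
\liminf_{n\to\infty}\frac{\Phi_o(n)}{\log n}\ge\frac1{\log 4}.
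\end{equation}
\end{theorem}

We do not determine the smallest possible order of $\Phi_o$ at $q=p_c$; there we prove only that it can be sublinear.

\medskip

The plan of our counterexample comes from \cite{PT}: one plants large traps that hang on the cluster by a short path, and shows that the cluster grows fast enough to meet one of them early. Sparse closed annuli that a subcritical noise cannot cross were used on $\Z^d$ by Benjamini, H\"aggstr\"om and Schramm \cite{BHS}, for a different purpose. The main points here are that the traps can be scattered independently without destroying the growth of any infinite cluster, and that they survive a critical noise. Theorem~\ref{t.above} builds on the sprinkling arguments of \cite{H22,DERST} for Bernoulli percolation, with a supermartingale that removes the need for independence. Theorem~\ref{t.log} combines mass transport with the counting of important cuts, a tool also applied to anchored isoperimetry in \cite{DLRSV}.

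Let $B(x,r)$ be the ball of radius $r$ in $G$. Its size does not depend on $x$; it is denoted by $|B(r)|$ and is at most $d^{r+1}$. The {\it edges of} a ball are those with both endpoints in it. Distances in a percolation cluster are called {\it intrinsic}. Besides Harris' inequality, we will need four facts about Bernoulli percolation on $G$.
\begin{enumerate}
\item[(F1)] If $r<p_c$, then there is $c>0$ with $\P_r(|\C_o|>n)\le e^{-cn}$ for all $n\ge 1$; see \cite{AV}.
\item[(F2)] At $p_c$, all clusters are almost surely finite \cite{BLPS,H16}.
\item[(F3)] At $p_c$, for every $k\ge 0$, the expected number of vertices at distance $k$ from $o$ that are connected to $o$ inside $B(o,k)$ is at least $1/d$. This follows from the inequality $\varphi_{p_c}(B(o,k))\ge1$ of \cite{DCT}.
\item[(F4)] If $r>p_c$, then there is $c>0$ with $\P_r(S\not\leftrightarrow\infty)\le e^{-c|S|}$ for every finite $S\subset V$. Indeed, \cite[Theorem 2]{DERST} bounds this probability exponentially in the size of the smallest edge cutset from $S$ to infinity, and $G$ is nonamenable.
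\end{enumerate}

\section{Construction of one trap}\label{s.trap}

Fix $p_0>p_c$. We first record the anchored expansion of Bernoulli percolation \cite{HH}, with constants that are uniform in $p\ge p_0$. Let $a,c$ be given by Theorem~\ref{t.above} for the parameter $p_0$; its proof, in Section~\ref{s.above}, does not use Sections~\ref{s.trap}--\ref{s.exp}. Let $\theta:=\P_{p_0}(|\C_o|=\infty)>0$, choose $n_0\ge1$ with $\sum_{n\ge n_0}e^{-cn}\le\theta/2$, and put $b:=\min\{a,1/n_0\}$. For $p\ge p_0$, let $\beta:=\{e:U_e\le p\}$. Then, almost surely, all but finitely many finite $\beta$-connected sets $K\ni o$ satisfy
\begin{equation}\label{e.beta}
|\partial_\beta K|\ge b|K|.
\end{equation}
Let $\A$ be the event that all of them do. In an infinite cluster, sets with fewer than $n_0$ vertices satisfy \eqref{e.beta} automatically, so $\P(\A)\ge\theta/2$. On $\A$, each intrinsic ball around $o$ is at least $1+b/d$ times as large as the previous one.

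Now fix $0<q\le p_c$ and $p\ge p_0$. Until the end of Section~\ref{s.exp}, the constants $c,C\in(0,\infty)$ may change from line to line, and depend only on $G,p_0,p,q$.

Given $x\in V$ and integers $0\le R\le L$, let $\gamma^x$ consist of the edges $e$ of $B(x,R)$ with $U_e\le p$ and the other edges $e$ of $B(x,L)$ with $U_e\le q$. Call a configuration on the edges of $B(x,L)$ an {\it $m$-trap} if the cluster of $x$ is contained in $B(x,L-1)$ and has at least $m$ vertices. When $q<p_c$, we also require that at least $m$ vertices be within intrinsic distance $L$ of $x$.

\begin{lemma}\label{l.trap}
For all large $L$, one can choose $R=R(L)$ and $m=m(L)$ such that $\gamma^x$ is an $m$-trap with probability at least $e^{-CL}$, and $m(L)/L\to\infty$. If $q<p_c$, one can have $m(L)\ge e^{cL}$.
\end{lemma}

\begin{proof}
Suppose first that $q<p_c$. Take $R=\lfloor\kappa L\rfloor$ and $m=\lceil(1+b/d)^R\rceil$. Since $\P(\A)\ge\theta/2$, with probability at least $\theta/2$ the open edges of $B(x,R)$ put $m$ vertices within intrinsic distance $R$ of $x$. By (F1), the remaining edges connect $B(x,R)$ to distance $L$ from $x$ with probability at most $d^{R+1}e^{-c(L-R)}$. This is below $1/2$ if $\kappa>0$ is small and $L$ is large. The two events depend on disjoint edge sets, so we get an $m$-trap with probability at least $\theta/4$.

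Suppose now that $q=p_c$. Take $R=0$, so that $\gamma^x$ is critical percolation on $B(x,L)$. Let $\ell:=\lfloor L/3\rfloor$, let $\pi_\ell$ be the $\P_{p_c}$-probability that a vertex is connected to distance $\ell$, and set
$$
m:=\Big\lceil\frac{\ell}{2d\pi_\ell}\Big\rceil.
$$
By (F2), $\pi_\ell\to0$, and hence $m/L\to\infty$. Let $Z$ count the vertices at distance at least $\ell$ from $x$ that are connected to $x$ inside $B(x,2\ell)$. By (F3), $\E Z\ge\ell/d$, while $\E[Z\1_{Z<m}]\le(m-1)\pi_\ell\le\ell/(2d)$. Therefore
$$
\P(Z\ge m)\ge\frac{\ell}{2d\,|B(2\ell)|}\ge e^{-CL}.
$$

Explore the cluster of $x$ inside $B(x,2\ell)$ one edge at a time, and stop as soon as a set $A$ of $m$ vertices has been found. This happens with probability at least $e^{-CL}$, and then all the revealed open edges have both endpoints in $A$. By Harris' inequality, with conditional probability at least $(1-\pi_\ell)^m\ge e^{-CL}$, no vertex of $A$ is connected to distance $\ell$ from itself by unrevealed open edges. An open path from $x$ uses only unrevealed edges after its last visit to $A$. So, on this event, the cluster of $x$ is contained in $B(x,3\ell-1)\subset B(x,L-1)$.
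\end{proof}

\section{Construction of the invariant percolation}\label{s.constr}

A {\it mark} is a triple $(x,L,R)$, where $x\in V$ is its {\it centre}, the integer $L\ge L_0$ is its {\it level}, and $R\in\{*,0,1,\dots,L\}$. The constant $L_0\ge1$ will be chosen in a moment. The mark $(x,L,*)$ is a {\it hole}, and it {\it covers} the edges of $B(x,L)$. The other marks are {\it islands}, and $(x,L,R)$ covers the edges of $B(x,R)$. In both cases, the {\it territory} of the mark is $B(x,2L)$.

Let each mark of level $L$ be {\it present} with probability $\lambda_L:=d^{-5L}$, independently of the other marks and of $U$. Let $\T$ be the union of the territories of the present marks. Let $X$ be the sum of the sizes of the territories of those present marks whose territory contains $o$. Then
$$
\mu:=\E X=\sum_{L\ge L_0}(L+2)\lambda_L|B(2L)|^2\le\sum_{L\ge L_0}(L+2)d^{2-L}.
$$
We choose $L_0$, depending only on $G$ and $p_0$, so that
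\begin{equation}\label{e.mu}
\mu\le\frac{b}{4d}\le\frac14 .
\end{equation}
In particular, each edge is almost surely covered by only finitely many present marks. Let $h(e)$ be the largest level of a present hole covering $e$, and let $i(e)$ be the largest level of a present island covering $e$, with $\max\emptyset:=0$. Our percolation is
$$
\omega:=\{e\in E: i(e)\ge h(e)\}.
$$
Thus a hole erases everything of lower level, but not the islands of its own level. Including islands of all radii is what allows a single $\omega$ to work for all $q$.

\begin{proposition}\label{p.fiid}
Both $\omega$ and $\omega_{p,q}$ are positively associated factors of iid.
\end{proposition}

\begin{proof}
Label each vertex by the list of present marks centred at it, and each edge $e$ by $U_e$. Both processes are equivariant functions of these labels. They are increasing in the indicators of the islands and decreasing in those of the holes. Since $q\le p$, the process $\omega_{p,q}$ is also decreasing in each $U_e$. So Harris' inequality applies.
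\end{proof}

\section{Expansion properties of the noised percolation}\label{s.exp}

Write $\omega':=\omega_{p,q}$; in this section, ``open'' and $\C_o$ refer to $\omega'$. Note that $\omega'\subset\beta$, and that every edge of $\beta\setminus\omega'$ is covered by a present hole, hence has both endpoints in $\T$.

Let $v_1=o,v_2,\dots$ be the vertices of $\C_o$ in breadth-first order, with ties broken by a fixed ordering of $V$. Thus $v_{t+1}$ is determined by the states of the edges incident to $v_1,\dots,v_t$, and the intrinsic ball $\Lambda_r$ of radius $r$ around $o$ is an initial segment of this list. We first show that these balls expand, although other anchored sets will not.

\begin{proposition}\label{p.growth}
The cluster $\C_o$ is infinite with positive probability. Almost surely on this event, for all large $t$, at least half of $v_1,\dots,v_t$ lie outside $\T$, and the intrinsic distance from $o$ to $v_t$ is at most $C\log t$.
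\end{proposition}

\begin{proof}
Reveal all of $U$. At step $t$, examine the not yet examined marks whose territory contains $v_t$. This determines the states of all the edges at $v_t$, and so the exploration can continue. Let $Y_t$ be the total size of the territories of the marks found to be present at step $t$.

Given $U$ and the earlier steps, the marks examined at step $t$ are independent and have their original probabilities. For the previously examined marks whose territory contains $v_t$, toss new independent coins, and add their contribution to $Y_t$. We obtain a variable $X_t\ge Y_t$ whose conditional law is that of $X$. If the cluster has been exhausted, let $X_t$ be a new copy of $X$. Then $X_1,X_2,\dots$ are iid and independent of $U$, and
$$
\big|\{v_1,\dots,v_t\}\cap\T\big|\le X_1+\dots+X_t\qquad\textrm{for all } t\le|\C_o|.
$$
By the law of large numbers, almost surely
\begin{equation}\label{e.lln}
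X_1+\dots+X_t\le2\mu t
\end{equation}
for all large $t$. By \eqref{e.mu}, this proves the claim about $\T$. By the maximal ergodic inequality, with probability at least $1/2$, \eqref{e.lln} holds for all $t\ge1$.

The ball $\Lambda_r$ is $\beta$-connected. If it satisfies \eqref{e.beta}, and \eqref{e.lln} holds for $t=|\Lambda_r|$, then
$$
|\partial_{\omega'}\Lambda_r|\ge|\partial_\beta\Lambda_r|-d\,|\Lambda_r\cap\T|\ge(b-2d\mu)|\Lambda_r|\ge\frac b2|\Lambda_r|,
$$
and consequently
\begin{equation}\label{e.grow}
|\Lambda_{r+1}|\ge\Big(1+\frac b{2d}\Big)|\Lambda_r|.
\end{equation}
The event $\A$ depends only on $U$, so it is independent of the $X_t$. Hence, with probability at least $\theta/4$, \eqref{e.grow} holds for all $r$, and $\C_o$ is infinite. Furthermore, whenever $\C_o$ is infinite, the $\Lambda_r$ are distinct, so \eqref{e.grow} almost surely holds for all large $r$. This gives the bound on the distance.
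\end{proof}

Next, we find a trap among the first $e^{CL}$ steps of the exploration.

\begin{proposition}\label{p.find}
Almost surely on $\{|\C_o|=\infty\}$, for all large $L$ there is an $\omega'$-connected set $K_L$ with $o\in K_L\subset B(o,CL)$ and
$$
|\partial_{\omega'}K_L|\le CL,\qquad |K_L|\ge m(L).
$$
If $q<p_c$, then at least $m(L)$ vertices are joined to $o$ by open paths in $K_L$ of length at most $CL$.
\end{proposition}

\begin{proof}
Fix a large $L$, and let $R$ and $m$ be as in Lemma~\ref{l.trap}. Call a vertex $x$ {\it clear} if, for every $L'>L$, no present mark of level $L'$ has its centre within distance $L+L'$ of $x$. This depends only on the marks of level above $L$, and every vertex outside $\T$ is clear.

The {\it block} of $x$ consists of the variables $U_e$ for the edges of $B(x,3L)$, together with the indicators of the marks of level $L$ centred in $B(x,2L)$. It has no influence on edges with an endpoint outside $B(x,3L)$. For each $v\in B(x,3L)$, fix a geodesic $P=P_{v,x}$ of $G$ from $v$ to $x$. Let $T(x,v)$ be the event that
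\begin{enumerate}
\item[(a)] among the marks in the block of $x$, exactly $(x,L,*)$ and $(x,L,R)$ are present;
\item[(b)] $U_e\le q$ for every edge $e$ of $P$;
\item[(c)] $\gamma^x$ agrees with some $m$-trap on the edges not in $P$.
\end{enumerate}
These three conditions are independent, and are determined by the block of $x$. The probability of (a) is at least $\lambda_L^2\big(1-(L+2)|B(2L)|\lambda_L\big)\ge\lambda_L^2/2$, by \eqref{e.mu}. Using Lemma~\ref{l.trap} for (c), we get
$$
\P\big(T(x,v)\big)\ge\tfrac12\lambda_L^2\,q^{3L}e^{-CL}=:\rho,
$$
where $1/\rho$ is at most exponential in $L$.

Suppose that $x$ is clear and (a) holds. Then, among the edges of $B(x,L)$, exactly those of $B(x,R)$ belong to $\omega$. Hence
\begin{equation}\label{e.agree}
\omega'\textrm{ coincides with $\gamma^x$ on the edges of }B(x,L).
\end{equation}
If (b) and (c) also hold, then $P$ is open; let $W$ be the cluster of $x$ in the trap given by (c). All the edges of that trap are open in $\omega'$, so $W$ is $\omega'$-connected. Also, $W\subset B(x,L-1)$, so \eqref{e.agree} gives $\partial_{\omega'}W\subset P$.

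It remains to find a clear $x$ for which $T(x,v)$ holds with $v$ early in the exploration. Colour $V$ greedily with $\chi:=|B(6L)|$ colours, so that distinct vertices of the same colour are at distance more than $6L$. Their balls of radius $3L$, and their blocks, are then disjoint.

Fix a colour. Let $x_1,x_2,\dots$ be the clear vertices $x$ of this colour for which the sequence $(v_t)$ visits $B(x,3L)$, listed in the order of these first visits. Let $w_j$ be the first $v_t$ in $B(x_j,3L)$, and say that $x_j$ {\it succeeds} if $T(x_j,w_j)$ occurs. For any fixed $x$ and $v$, the event
$$
\big\{x_j=x,\ w_j=v,\textrm{ and none of $x_1,\dots,x_{j-1}$ succeeds}\big\}
$$
is determined by the variables outside the block of $x$. Indeed, up to and including its first vertex in $B(x,3L)$, the sequence $(v_t)$ is determined by edges with an endpoint outside this ball. Clearness does not involve any block, and the earlier successes involve other blocks only. Summing over $x$ and $v$, and using induction on $j$, we obtain
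$$
\P\big(x_1,\dots,x_j\textrm{ exist and none of them succeeds}\big)\le(1-\rho)^j.
$$
Take $N:=\lceil L^2/\rho\rceil$. Then $\chi(1-\rho)^N\le d^{6L+1}e^{-L^2}$ is summable in $L$. So, almost surely, for all large $L$ and every colour, if $x_N$ exists then one of $x_1,\dots,x_N$ succeeds.

Let $\C_o$ be infinite, and put $t:=2\chi N\le e^{CL}$. By Proposition~\ref{p.growth}, for large $L$ at least $\chi N$ of $v_1,\dots,v_t$ are clear, and so $N$ of the clear ones have the same colour. For that colour, $x_1,\dots,x_N$ exist, and $w_1,\dots,w_N$ are among $v_1,\dots,v_t$. Hence some $x_j$ with $j\le N$ succeeds. By Proposition~\ref{p.growth} again, there is an open path $Q$ of length at most $CL$ from $o$ to $w_j$. With the $P$ and $W$ that belong to $T(x_j,w_j)$, set
$$
K_L:=V(Q)\cup V(P)\cup W.
$$
This set is $\omega'$-connected and contains $W$. Since $\partial_{\omega'}W\subset P$, every open edge leaving $K_L$ is incident to $Q$ or $P$, and there are at most $CL$ such edges. The remaining claims follow from the lengths of $Q$ and $P$ and the definition of a trap.
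\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Infinite clusters exist with positive probability by Proposition~\ref{p.growth}, hence almost surely by Proposition~\ref{p.fiid}. Proposition~\ref{p.find} applies to each of the countably many choices of $o$. It shows that, almost surely, whenever $\C_o$ is infinite,
\begin{equation}\label{e.prof}
\Phi_o\big(m(L)\big)\le CL\qquad\textrm{for all large }L.
\end{equation}

For the finite clusters, consider the following three independent events: $o$ is clear; condition (a) holds for $x=o$; and $\gamma^o$ is an $m(L)$-trap. The first has probability at least $\P(o\notin\T)\ge1-\mu$. If all three occur, then by \eqref{e.agree}, $\C_o$ is the cluster of $o$ in the trap. Thus
\begin{equation}\label{e.tail}
\P\big(m(L)\le|\C_o|<\infty\big)\ge e^{-CL}\qquad\textrm{for all large }L.
\end{equation}
For any $\alpha>0$ and all large $n$, the choice $L=\lceil\alpha n\rceil$ gives $m(L)\ge n$. So \eqref{e.prof} and \eqref{e.tail} imply (i). If $q<p_c$, we can take $L=\lceil C\log n\rceil$ instead, which proves (ii), except for the return probabilities.

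For these, let $W_0$ be the set of at least $m(L)$ vertices from the last sentence of Proposition~\ref{p.find}. Write $\mathsf{P}_y$ for the law of simple random walk on $\C_o$ started at $y$, and $\deg$ for degrees in $\C_o$. The measure $\deg$ is stationary, so a union bound over the steps gives
$$
\sum_{y\in W_0}\deg(y)\,\mathsf{P}_y\big(\textrm{the walk leaves $K_L$ within $n$ steps}\big)\le n|\partial_{\omega'}K_L|\le CLn.
$$
Choose $L$ of order $\log n$ so that the right side is at most $m(L)/2$. Then, from some $y\in W_0$, the walk stays in $K_L$ for $n$ steps with probability at least $1/2$. The walk from $o$ follows a given path in $K_L$ to $y$ with probability at least $d^{-CL}$, and hence $\sum_{z\in K_L}\pp_n(o,z)\ge d^{-CL}/2$. By reversibility, Cauchy--Schwarz and $|K_L|\le d^{CL+1}$,
$$
\pp_{2n}(o,o)\ge\frac1d\sum_{z\in K_L}\pp_n(o,z)^2\ge\frac{d^{-2CL}}{4d\,|K_L|}\ge n^{-C'}
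$$
for some constant $C'$ and all large $n$.
\end{proof}

\section{Expansion properties above the critical noise}\label{s.above}

We now turn to Theorem~\ref{t.above}. The main step is the tail of the finite clusters.

\begin{lemma}\label{l.tail}
For every $q>p_c$ there is $c=c(G,q)>0$ such that every $q$-insertion tolerant percolation $\gamma$ satisfies $\P(n\le|\C_o|<\infty)\le e^{-cn}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $q<1$. Fix $r\in(p_c,q)$, and put $\eta:=(q-r)/(1-r)\in(0,1)$. Let $\xi$ be obtained from $\gamma$ by keeping each edge independently with probability $s:=r/q$. Fix an edge $e$, and let $\mathcal G_e$ be generated by the states of all the other edges in both $\gamma$ and $\xi$. Then $z:=\P(e\in\gamma\mid\mathcal G_e)\ge q$, and so
\begin{equation}\label{e.cond}
\P(e\in\xi\mid\mathcal G_e)=sz\ge r,\qquad
\P(e\in\gamma\mid\mathcal G_e,\ e\notin\xi)=\frac{z(1-s)}{1-sz}\ge\eta.
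\end{equation}

For a finite $S\subset V$ and $D\subset\partial S$, let $\Psi(S,D)$ be the number of edges in $D$ whose outer endpoint is connected to infinity in $G\setminus S$ by a Bernoulli$(r)$ percolation. Define
$$
u(S,D):=\E_r\big[(1-\eta)^{\Psi(S,D)}\big],\qquad u(S):=u(S,\partial S),\qquad u(\emptyset):=1.
$$
Choose $\alpha\in(0,1]$ with $1-\eta\le(1-r)^\alpha$. By Jensen's inequality and (F4),
\begin{equation}\label{e.u}
u(S)\le\Big(\E_r\big[(1-r)^{\Psi(S,\partial S)}\big]\Big)^\alpha=\P_r(S\not\leftrightarrow\infty)^\alpha\le e^{-c|S|},
\end{equation}
where $c=c(G,q)>0$. If $S\subset S'$, then $\Psi(S',\partial S'\cap\partial S)\le\Psi(S,\partial S)$. Hence Harris' inequality gives
\begin{equation}\label{e.harris}
u(S')\ge u(S',\partial S'\setminus\partial S)\;u(S',\partial S'\cap\partial S)\ge u(S',\partial S'\setminus\partial S)\;u(S).
\end{equation}

We explore the $\gamma$-cluster $\C_o$ in rounds. Let $S_{-1}:=\emptyset$, and let $S_0$ be the $\xi$-cluster of $o$. If $S_k$ is finite, put $D_k:=\partial S_k\setminus\partial S_{k-1}$, and obtain $S_{k+1}$ by adding to $S_k$ the $\xi$-clusters of the outer endpoints of the edges in $\gamma\cap D_k$. If $S_k$ is infinite, put $S_{k+1}:=S_k$. No edge of $\partial S_k\cap\partial S_{k-1}$ belongs to $\gamma$, since otherwise its outer endpoint would already have been added. So, if $\C_o$ is finite, then $S_k=\C_o$ for all large $k$.

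Condition on the values of $S_0,\dots,S_k$, with $S_k$ finite. This event involves $\xi$ only on the edges touching $S_k$, and $\gamma$ only on the edges touching $S_{k-1}$. The edges of $D_k$ do not touch $S_{k-1}$, and all that the event says about them is that they are not in $\xi$. Consider the states in $\gamma$ of the edges of $D_k$, together with the states in $\xi$ of the edges not touching $S_k$. Revealing them one by one and applying \eqref{e.cond}, we see that they stochastically dominate independent variables with parameters $\eta$ and $r$, respectively.

The set $S_{k+1}$ is infinite if some edge of $\gamma\cap D_k$ leads to an infinite $\xi$-cluster in $G\setminus S_k$. Therefore, using \eqref{e.harris},
$$
\P\big(S_{k+1}\textrm{ is finite}\bigm| S_0,\dots,S_k\big)\le u(S_k,D_k)\le\frac{u(S_k)}{u(S_{k-1})}.
$$
Define $M_k:=1/u(S_{k-1})$ if $S_k$ is finite, and $M_k:=0$ otherwise. The last display says that $(M_k)$ is a nonnegative supermartingale, and $M_0\le1$. On the event that $\C_o$ is finite, $M_k\to1/u(\C_o)$. By Fatou's lemma and \eqref{e.u},
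$$
\E\big[e^{c|\C_o|}\,\1_{|\C_o|<\infty}\big]\le1,
$$
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.above}]
We use a variant of Pete's argument from the appendix of \cite{CPP}. Fix $q'\in(p_c,q)$, and let $c$ be the constant of Lemma~\ref{l.tail} for $q'$. Choose $s<1$ with $sq\ge q'$ and $s\ge e^{-c/4}$. Then choose $a>0$ with $(1-s)^a\ge e^{-c/4}$. Keep each edge of $\gamma$ independently with probability $s$; the resulting process $\xi$ is $q'$-insertion tolerant.

Suppose that $\gamma$ has a connected set $K\ni o$ with $|K|=n$ and $|\partial_\gamma K|\le an$. With conditional probability at least $s^{n-1}(1-s)^{an}\ge e^{-cn/2}$, we keep a given spanning tree of $K$ and delete all of $\partial_\gamma K$. Then the $\xi$-cluster of $o$ has size exactly $n$. By Lemma~\ref{l.tail}, the probability that such a $K$ exists is at most $e^{-cn/2}$. Anchored expansion follows by Borel--Cantelli.
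\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.phase}]
For $q\le p_c<p$, use Theorem~\ref{t.main}, and for $q>p_c$, use Theorem~\ref{t.above}. If $p\le p_c$, then $\omega_{p,q}$ is contained in a Bernoulli$(p)$ percolation. So it has no infinite clusters by (F2), and for $p<p_c$ it has an exponential tail by (F1). Finally, if $p=p_c$, take $\omega=E$. By (F2) and (F3), the cluster size is then finite with infinite mean, so its tail is not exponential.
\end{proof}

\section{Optimality of the logarithmic profile}\label{s.log}

Unimodularity enters through the {\it mass transport principle} \cite{BLPS}: in an invariant random transport between the vertices, the expected mass sent by $o$ equals the expected mass received by $o$. We also need three known results. In the first two, $G$ is unimodular and nonamenable.
\begin{enumerate}
\item[(F5)] An ergodic invariant insertion tolerant percolation has $0$, $1$ or infinitely many infinite clusters. In the last case, each of them has infinitely many ends \cite[Corollary 3.8 and Proposition 3.10]{LS}.
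\item[(F6)] Suppose that an invariant percolation almost surely has a unique infinite cluster, or almost surely has a cluster with at least three ends. Then it contains a random subgraph, jointly invariant with it, that is almost surely nonempty and has positive Cheeger constant \cite[Theorem 3.9]{BLS}.
\item[(F7)] In a finite graph, consider the edge cuts separating a vertex $x$ from a set $Y$. An inclusion-minimal cut is {\it important} if no cut of at most the same size leaves $x$ in a strictly larger component. There are at most $4^k$ important cuts of size at most $k$. The notion is due to Marx; see \cite[Theorem 8.11]{Cygan}.
\end{enumerate}

Call a finite $\gamma$-connected subset $K$ of an infinite cluster {\it important} if $|\partial_\gamma K'|>|\partial_\gamma K|$ for every finite $\gamma$-connected $K'\supsetneq K$. Each vertex $x$ lies in at most $4^k$ important sets with $|\partial_\gamma K|\le k$. Indeed, given finitely many such sets, take an intrinsic ball around $x$ whose outer sphere $Y$ lies beyond all of them. Their boundaries are distinct important cuts between $x$ and $Y$ in this ball, and (F7) applies.

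\begin{proof}[Proof of Theorem~\ref{t.log}]
The ergodic components of $\gamma$ are insertion tolerant in the sense of \cite{LS}, by Lemma 3.6 there, and this is all that (F5) requires. So we may assume that $\gamma$ is ergodic. Moving the anchor along an open path changes $\Phi_o$ by a bounded amount, hence \eqref{e.log} is a property of the cluster.

Suppose that there are infinite clusters violating \eqref{e.log}, and let $\gamma^*$ be their union. By (F5), we can apply (F6) to $\gamma^*$, and obtain a subgraph $F\subset\gamma^*$. Choose $h>0$ such that the Cheeger constant of $F$ is at least $h$ with positive probability, and replace $F$ by the empty graph when this fails. Then $\P(o\in V(F))>0$, and every finite $K$ contained in a cluster of $\gamma^*$ satisfies
\begin{equation}\label{e.F}
|K\cap V(F)|\le|\partial_\gamma K|/h.
\end{equation}

We claim that almost surely, in any cluster meeting $F$, each finite connected set with at most $k$ boundary edges is contained in an important set with at most $k$ boundary edges. Otherwise, there would be an infinite strictly increasing sequence of connected sets with at most $k$ boundary edges each. Their union $K_\infty$ would be infinite, would have $|\partial_\gamma K_\infty|\le k$, and would contain only finitely many vertices of $F$, by \eqref{e.F}.

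To rule this out, let each vertex in a cluster meeting $F$ divide a unit mass equally among its intrinsically nearest vertices of $F$. The mass from $K_\infty$ goes either to $K_\infty\cap V(F)$, or to a vertex of $F$ that is nearest to an outer endpoint of an edge in $\partial_\gamma K_\infty$. There are finitely many such vertices, so one of them receives infinite mass. By the mass transport principle this has probability zero, proving the claim.

Now fix $k$ and $M$. Let $\mathcal K$ be the family of important sets $K$ in the clusters of $\gamma^*$ with $|\partial_\gamma K|\le k$ and $|K|\ge M$. Let each $x$ send to each $y\in V(F)$ the mass
$$
\sum_{K\in\mathcal K\,:\,x,y\in K}\frac1{|K|}.
$$
By \eqref{e.F} and the bound on the number of important sets, $x$ sends a total of at most $4^kk/(hM)$. The mass received by $y\in V(F)$ is the number of sets in $\mathcal K$ that contain $y$. By the claim, this is at least one when $\Phi_y(M)\le k$. Hence
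$$
\P\big(o\in V(F),\ \Phi_o(M)\le k\big)\le\frac{k4^k}{hM}.
$$
For $M=k^34^k$ this is summable in $k$. So, almost surely on $\{o\in V(F)\}$, we have $\Phi_o(k^34^k)>k$ for all large $k$. Since $\Phi_o$ is nondecreasing, this implies \eqref{e.log}, contradicting $F\subset\gamma^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
T. Antunovi\'c and I. Veseli\'c.
Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs.
{\it J. Stat. Phys.} {\bf 130} (2008), 983--1009.

\bibitem{BHS}
I. Benjamini, O. H\"aggstr\"om and O. Schramm.
On the effect of adding $\eps$-Bernoulli percolation to everywhere percolating subgraphs of $\Z^d$.
{\it J. Math. Phys.} {\bf 41} (2000), 1294--1297.

\bibitem{BLPS}
I. Benjamini, R. Lyons, Y. Peres and O. Schramm.
Group-invariant percolation on graphs.
{\it Geom. Funct. Anal.} {\bf 9} (1999), 29--66.

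\bibitem{BLS}
I. Benjamini, R. Lyons and O. Schramm.
Percolation perturbations in potential theory and random walks.
In {\it Random walks and discrete potential theory (Cortona, 1997)}, Cambridge Univ. Press, 1999, pp.~56--84.

\bibitem{CPP}
D. Chen and Y. Peres, with an appendix by G. Pete.
Anchored expansion, percolation and speed.
{\it Ann. Probab.} {\bf 32} (2004), 2978--2995.

\bibitem{Cygan}
M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh.
{\it Parameterized Algorithms.} Springer, 2015.

\bibitem{DERST}
S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion.
Supercritical sharpness of percolation. {\tt arXiv:2603.03257}.

\bibitem{DLRSV}
S. Diskin, L. Lichev, R. Ramanan Radhakrishnan, B. Sudakov and L. Verhoeven.
Anchored isoperimetry in percolation. {\tt arXiv:2610.38941}.

\bibitem{DCT}
H. Duminil-Copin and V. Tassion.
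A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
{\it Comm. Math. Phys.} {\bf 343} (2016), 725--745.

\bibitem{HH}
J. Hermon and T. Hutchcroft.
Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution.
{\it Invent. Math.} {\bf 224} (2021), 445--486.

\bibitem{H16}
T. Hutchcroft.
Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters.
{\it C. R. Math. Acad. Sci. Paris} {\bf 354} (2016), 944--947.

\bibitem{H22}
T. Hutchcroft.
Transience and anchored isoperimetric dimension of supercritical percolation clusters. {\tt arXiv:2207.05226}.

\bibitem{LS}
R. Lyons and O. Schramm.
Indistinguishability of percolation clusters.
{\it Ann. Probab.} {\bf 27} (1999), 1809--1836.

\bibitem{PT}
G. Pete and \'A. Tim\'ar.
Finite-energy infinite clusters without anchored expansion.
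{\it Bernoulli} {\bf 27} (2021), 2353--2361.

\bibitem{Virag}
B. Vir\'ag.
Anchored expansion and random walk.
{\it Geom. Funct. Anal.} {\bf 10} (2000), 1588--1605.

\end{thebibliography}
\end{document}
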